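\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rk}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\F{{\mathbb F}}
\newcommand\K{{\mathbb K}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\g{{\mathfrak g}}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\II{\mathrm{II}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\ip[1]{\langle #1\rangle}

\begin{document}

\title{Embedding class of Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic four-dimensional Einstein metric has no local isometric embedding into a flat space of dimension less than 10, whatever the signature. In particular, generic vacuum space-times have embedding class six. In dimensions $n\ge4$ we show that generic Einstein, K\"ahler, Calabi--Yau, self-dual, conformally flat, $G_2$ and $\op{Spin}(7)$ metrics need a Euclidean space of the full Janet dimension $n(n+1)/2$.
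\end{abstract}

\maketitle

\section*{Introduction}

Isometric embeddings into flat spaces have been studied in relativity since the work of Kasner \cite{Ka}. They are used to classify exact solutions \cite[Ch.~37]{ES} and to recast gravity as a theory of submanifolds \cite{RT}. By the theorem of Janet and Cartan \cite{Ja,Ca}, extended by Friedman \cite{Fr}, an analytic metric of dimension $n$ and signature $(p,q)$ embeds locally into $\R^{p',q'}$ whenever $p'\ge p$, $q'\ge q$ and
$$p'+q'=s_n:=\tfrac12n(n+1).$$
The least codimension of a local isometric embedding into a flat space is the \emph{embedding class} of the metric. For analytic space-times it is at most 6.

For arbitrary metrics the dimension $s_n$ cannot be lowered, because $N<s_n$ functions have fewer jets of high order than the $s_n$ components of a metric \cite{GR}. This argument says nothing about Einstein metrics. Up to diffeomorphism, vacuum space-times depend on 4 functions of 3 variables, while their potential models in $\R^9$ depend on 5 functions of 4 variables. The problem is whether Einstein's equations allow a saving of dimensions.

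The known lower bounds come mainly from the Gauss equation. A non-flat vacuum metric is not of class 1 \cite{Ka}. Yakupov \cite{Ya} and Agaoka \cite{Ag} found curvature identities necessary for class 2. From them Dunajski and Tod \cite{DT} deduced that the Kerr metric, $\mathbb{CP}^2$ and generic hyperk\"ahler 4-metrics have class at least 3. In the other direction, the Eguchi--Hanson and Taub--NUT instantons have class at most 4 \cite{DT}, and the Kerr metric at most 5, see the bibliography \cite{PT}. In higher dimensions the Campbell--Magaard theorem \cite{Cm} places any analytic $(n-1)$-metric on a hypersurface of a Ricci-flat space, so some Ricci-flat metrics need dimension $s_{n-1}$. We know of no earlier example, for any $n\ge4$, of an Einstein metric that needs dimension $s_n$.

We show that no saving is possible. For $n=4$, a generic Einstein metric has no local immersion into a flat space of dimension 9 or less, for any signatures of the two metrics (Theorem \ref{T4}). For all $n\ge4$, dimension $s_n$ is necessary when the normal bundle is definite (Theorem \ref{Tdef}). This covers Riemannian metrics in Euclidean space and Lorentzian metrics in Minkowski space, and it holds for several other classes of metrics. Generic means here that a jet of some fixed order avoids a proper algebraic subset. Einstein metrics with $n\ge5$ and indefinite normal bundle are not covered.

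The proof has two ingredients. The first is a computation of characteristics, which resembles the count of jets modulo diffeomorphisms that Kruglikov and Schneider \cite{KS}, following \cite{LY}, carried out for self-dual structures. The symbol of the diffeomorphism action is injective, so the invariants of order $k$ are counted by subtracting it from the symbol of the equation. We perform a similar subtraction on graded modules instead of their dimensions, and find that the support of the invariants contains the null cone. Consequently an immersion of the generic solution has normal deformations with every null wave covector.

The second is a comparison of nonlinearities. Two such deformations, with covectors $\xi_1,\xi_2$ and amplitudes $\vp_1,\vp_2$, add the term $\ip{\vp_1,\vp_2}\,\xi_1\odot\xi_2$ to the induced metric. This is two orders stronger than the interaction of the corresponding gravitational waves. Below dimension $s_n$ a compatibility condition prevents the term from being absorbed, so the amplitudes must be isotropic. For compatibility operators and symbols of the embedding problem see \cite[\S2.3.8]{Gr} and \cite{BBG}. Testing an equation by interacting waves is familiar from inverse problems \cite{KLU}.

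\section{Jets of special metrics}\label{S1}

We work on open subsets of $T=\R^n$, $n\ge4$, and write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. All immersions are $C^\infty$.

\subsection{Admissible equations}

Let $s=(g,t)$ consist of a metric $g$ and a possibly empty collection $t$ of tensor fields. We consider systems
\begin{equation}\label{sys}
s(x)\in\cO,\qquad \nabla t=0,\qquad E(s,R_g)=0.
\end{equation}
Here $\cO$ is an orbit of $\op{GL}_+(n,\R)$ in the space of tensors, $\nabla$ is the Levi-Civita connection, and $E$ is an equivariant expression, polynomial in $s,g^{-1}$ and affine in the curvature $R_g$. We represent the first condition by generators of the ideal of $\cO$. Then all equations lie in the ring $\cR=\R[\p^\alpha s,(\det g)^{-1}]$.

Assign to the three groups of equations the \emph{weights} $0,1,2$, and let each differentiation raise the weight by one. The following property will be essential:
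\begin{equation}\label{wt}
\text{\it each term of an equation of weight $k$ has at most $k$ derivatives in total.}
\end{equation}
Let $\cE^k$ be the set of $k$-jets at a point that have value in $\cO$ and satisfy all equations of weight $\le k$. By \eqref{wt}, the equations of weight $k\ge1$ are affine in the $k$-th derivatives, with linear part depending only on the value of $s$. The kernel of this linear part is the symbol $\g_k$, and we put $\g_0=T_s\cO$.

For a complex covector $\xi\ne0$, let $\g_\xi$ be the common kernel of the principal symbols at $\xi$ of the linearized equations \eqref{sys}. It contains the symbols of the Lie derivatives $L_vs$. They form an $n$-dimensional subspace with metric components $\xi\odot T^*$. We call the system \emph{admissible} if
\begin{itemize}
\item[(A)] all projections $\cE^{k+1}\to\cE^k$ are onto;
\item[(B)] $\dim\g_\xi>n$ for every complex null covector $\xi\neq0$.
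\end{itemize}
By semicontinuity it is enough to check (B) for general null $\xi$.

Under (A), $\cE^k\to\cE^{k-1}$ is an affine bundle. Thus $\cE^k$ is a connected analytic manifold, and
\begin{equation}\label{dim}
\dim\cE^k=\dim\g_0+\dots+\dim\g_k.
\end{equation}
By Goldschmidt's existence theorem for analytic formally integrable systems \cite{Go}, every point of $\cE^k$ is the jet of an analytic solution. Hence the elements of $\cR$ that vanish on all solutions form a prime differential ideal $\mathfrak e$.

\subsection{Einstein metrics and other examples}

In (b)--(d) below the metric is Riemannian.

\begin{lem}\label{Lex}
The following structures are described by admissible systems:
\begin{itemize}
\item[(a)] Einstein metrics, $\op{Ric}=\Lambda g$, with given $\Lambda$ and signature;
\item[(b)] self-dual metrics $(n=4)$, and conformally flat metrics;
\item[(c)] K\"ahler metrics, and K\"ahler--Einstein metrics with given $\Lambda$;
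\item[(d)] torsion-free $G_2$-structures $(n=7)$ and $\op{Spin}(7)$-structures $(n=8)$.
\end{itemize}
\end{lem}

\begin{proof}
The tensor $t$ is the volume form for self-dual metrics, the complex structure $J$ in (c), and the defining form in (d). Otherwise it is absent.

We first check (A). In case (a) it is the formal integrability of Einstein's equations \cite{Ga}, an algebraic property independent of the signature. In case (d) it follows from the involutivity of the system \cite{Br}.

The symbol of $W_-$ is onto for non-null $\xi$ \cite{AHS}. Its transpose is therefore injective on polynomials, so all prolonged symbols are onto, which gives (A) for self-dual metrics. On flat space the kernel of the linearized Weyl operator consists locally of Lie derivatives and multiples of the metric \cite{GG}. Hence a jet satisfying $W=0$ can be flattened, degree by degree, by coordinate changes and rescalings. It is thus the jet of a conformally flat metric.

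In case (c), for a jet in $\cE^k$ the Nijenhuis tensor and the differential of the K\"ahler form $\omega$ vanish through order $k-1$. The polynomial Dolbeault lemma, applied degree by degree, makes $J$ standard through order $k$. Then $\omega=i\p\bar\p K$ through order $k$ for a real polynomial $K$, so the jet comes from a K\"ahler metric. If the Einstein condition holds through order $k-2$, then $\log\det(K_{a\bar b})+\Lambda K$ agrees through order $k$ with a pluriharmonic polynomial $p$. The scalar equation $\log\det(K_{a\bar b})+\Lambda K=p$ has nonzero symbol and can be solved in all higher orders.

We now check (B). In case (b) a conformal rescaling gives an element of $\g_\xi$ with metric component $g\notin\xi\odot T^*$.

In the other cases let $H$ be the stabilizer of $s$, with Lie algebra $\mathfrak h$. Suppose that $\xi,\mu$ span a totally null plane and $\xi\wedge\mu\in\mathfrak h\otimes\mathbb C$. Vary an adapted coframe by the endomorphism $e^{\xi\cdot x}\mu\otimes\mu$. In the leading order the connection changes by $e^{\xi\cdot x}\mu\otimes(\xi\wedge\mu)$, which is $\mathfrak h$-valued. The curvature changes by $e^{\xi\cdot x}(\xi\wedge\mu)^2$, which is Ricci-flat. We obtain an element of $\g_\xi$ with metric component $2\mu\otimes\mu\notin\xi\odot T^*$.

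Such $\mu$ exists in (a) because $n\ge4$. In (c) take $\mu=J\xi$ for general null $\xi$. In (d) the standard subgroup $\op{SU}(2)\subset H$, acting on $\R^4$, provides one such plane. The group $H$ is transitive on oriented 2-planes of $\R^n$, that is, on complex null lines, so this suffices.
\end{proof}

From now on the system \eqref{sys} is assumed admissible.

\section{The generic solution and its characteristics}\label{S2}

\subsection{Reduction to differential fields}

Let $\E$ be the fraction field of $\cR/\mathfrak e$. It has commuting derivations $\p_1,\dots,\p_n$, and the image of $s$ in it is the \emph{generic solution}. Fix a flat metric $\ip{\ ,\ }$ on $\R^N$. A \emph{generic immersion} is a differential field $\F\supset\E$ together with $u\in\F^N$ such that
$$g_{ij}=\ip{\p_iu,\p_ju}.$$
Its normal space $\nu\subset\F^N$ is the orthogonal complement of the vectors $\p_iu$. It is nondegenerate, of dimension $N-n$. The normal part of $\p_i\p_ju$ is the second fundamental form $\II_{ij}$.

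Let $X$ be either the set of all pairs consisting of a local solution and its isometric immersion into $\R^N$, or the subset of pairs with definite normal bundle.

\begin{lem}\label{Lalt}
At least one of the following holds.
\begin{itemize}
\item[(i)] Some $F\in\cR\setminus\mathfrak e$ vanishes on all solutions occurring in $X$.
\item[(ii)] There is a generic immersion into $\R^N$. For the second choice of $X$, its normal space $\nu$ contains no nonzero null vectors.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak a\subset\cR[\p^\alpha u]$ be the ideal of differential polynomials vanishing on $X$. It is a radical differential ideal containing $\mathfrak e$ and $g_{ij}-\ip{\p_iu,\p_ju}$. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Ko}, it is an irredundant finite intersection of prime differential ideals $\mathfrak p_j$.

If each $\mathfrak p_j$ contains some $F_j\in\cR\setminus\mathfrak e$, then $F=\prod F_j$ gives (i). Otherwise one of these ideals, say $\mathfrak p$, satisfies $\mathfrak p\cap\cR=\mathfrak e$. The fraction field $\F$ of the quotient by $\mathfrak p$ then carries a generic immersion.

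Suppose that $0\neq\psi\in\nu$ is null. After clearing denominators, $\psi$ is a vector of differential polynomials with $\ip{\psi,\psi},\ip{\psi,\p_iu}\in\mathfrak p$ and some component $\psi^a\notin\mathfrak p$. Choose $q\notin\mathfrak p$ lying in all the other $\mathfrak p_j$. As $q\psi^a\notin\mathfrak a$, it is nonzero at some point for some pair from $X$. As $q\mathfrak p\subset\mathfrak a$, all elements of $\mathfrak p$ vanish at that point. There $\psi$ is a real nonzero null normal vector, which is impossible for the second choice of $X$.
\end{proof}

\subsection{Counting invariants by modules}

Fix a generic immersion. Let $\K$ be the algebraic closure of $\F$, and let $Q\subset\K^n$ be the null cone of $g$. It is irreducible. The generic solution is $\op{GL}(n,\K)$-equivalent to a point of $\cO$, so \eqref{dim} and (B) remain valid for its symbols.

Let $D=\F[\p_1,\dots,\p_n]$ be the ring of differential operators, filtered by order, so that $\op{gr}D=\F[\xi]$. For a finitely generated left $D$-module $M$ with a good filtration, $\op{Char}M\subset\K^n$ denotes the support of $\op{gr}M$. We use the standard facts that $\op{Char}M$ does not depend on the good filtration, and that $\op{Char}M'\subset\op{Char}M$ for $M'\subset M$ \cite[App.~D]{HTT}. Submodules carry the induced filtration, which is good. By the \emph{fiber} of $M$ at $\xi\in\K^n$ we mean $\op{gr}M\otimes_{\F[\xi]}\K$.

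\begin{lem}\label{Lgr}
Let $f:M\to M'$ be a filtered morphism of modules with good filtrations, with $\op{gr}M'$ free. If the map $f_\xi$ of fibers at $\xi$ is onto, then the fiber of $\ker f$ at $\xi$ is $\ker f_\xi$.
\end{lem}

\begin{proof}
The image of $f$ has two good filtrations, $L_k=f(M_k)\subset L'_k=f(M)\cap M'_k$. The sum $B=\bigoplus L'_k/L_k$ is a module over the Rees ring $\bigoplus D_kz^k$, and $z$ acts on it nilpotently. The snake lemma gives an exact sequence
$$0\to\ker z\to\op{gr}L\to\op{gr}L'\to B/zB\to0.$$
Hence $\ker z=\ker(\op{gr}f)/\op{gr}(\ker f)$ and $B/zB\subset\op{coker}(\op{gr}f)$.

By Nakayama's lemma $B/zB$ vanishes after localization at $\xi$. So do its quotients $z^iB/z^{i+1}B$. So does $\ker z$, which has a finite filtration with factors embedded in these quotients. Thus the localization at $\xi$ of
$$0\to\op{gr}(\ker f)\to\op{gr}M\to\op{gr}M'\to0$$
is exact. It splits because $\op{gr}M'$ is free, and so it stays exact on fibers.
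\end{proof}

Let $\Omega$ be the space of K\"ahler differentials of $\F$ over $\R$, and write $\dot a$ for the differential of $a\in\F$. It is a $D$-module, with $\p_i\dot a=(\p_ia)\dot{}$, see \cite{Jo}. Let $\cS\subset\Omega$ be the submodule generated by the components of $\dot s$, and let $\cS_k$ be the span of $\p^\alpha\dot s$, $|\alpha|\le k$.

In characteristic zero the map $\F\otimes_\E\Omega_{\E/\R}\to\Omega$ is injective, so $\dim_\F\cS_k=\dim\cE^k$. The linearized equations of weight $\le k$ have corank at most $\sum_{j\le k}\dim\g_j$. Comparing with \eqref{dim}, we see that
\begin{equation}\label{rel}
\begin{array}{c}
\text{\it every $\F$-linear relation among $\p^\alpha\dot s$, $|\alpha|\le k$, is a linear}\\
\text{\it combination of the linearized equations of weight $\le k$.}
\end{array}
\end{equation}
Moreover $\op{gr}_k\cS$ is dual to $\g_k$, and the fiber of $\cS$ at $\xi\neq0$ is dual to $\g_\xi$.

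Let $L$ be the operator $v\mapsto L_vs$. Since the system is natural, the linearized equations annihilate $L$. By \eqref{rel}, the rule $A(\dot s)\mapsto A\circ L$ defines a morphism $f:\cS\to D^n$. Its kernel $\cI$ is the module of linearized differential invariants.

\begin{lem}\label{Lchar}
$Q\subset\op{Char}\cI$.
\end{lem}

\begin{proof}
The morphism $f$ is filtered if we shift the filtration of $D^n$ by one. For $\xi\neq0$ the map $f_\xi$ is the transpose of the symbol of $L$, which is injective. By Lemma \ref{Lgr} the fiber of $\cI$ has dimension $\dim\g_\xi-n$. This is positive on $Q$ by (B).
\end{proof}

\begin{rk}\rm
The same argument gives $\dim\op{gr}_k\cI=\dim\g_k-\dim(S^{k+1}T^*\otimes T)$ for large $k$. This is the formula for the Hilbert polynomial in \cite{KS}. The polynomial determines the dimension of $\op{Char}\cI$, whereas we need to know its position.
\end{rk}

\section{Variations of a generic immersion}\label{S3}

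In this section we fix a generic immersion with $N<s_n$.

\subsection{Normal waves}

The linearization of the induced metric is the operator $P(w)=\ip{du\odot dw}$, so that $\dot g=P(\dot u)$. Decompose
$$\dot u=v^k\p_ku+\vp,\qquad v^k\in\Omega,\quad\vp\in\nu\otimes\Omega,$$
and put $\sigma=\dot s-L_vs$. Then $\sigma$ satisfies the linearized equations. Since $P(v^k\p_ku)=L_vg$, its metric component is
\begin{equation}\label{sig}
\sigma_g=P(\vp)=-2\ip{\vp,\II}.
\end{equation}

Let $\cM\subset\Omega$ be the module generated by the components of $\vp$ and $\sigma$, filtered by placing these generators in degree 0. Let $\Sigma_\xi$ be the dual of its fiber at $\xi$. Evaluating on the generators, we view $\Sigma_\xi$ as a space of pairs $(\vp_0,\sigma_0)$ with $\vp_0\in\nu\otimes\K$. It is cut out by the symbols at $\xi$ of all relations in $\cM$.

\begin{lem}\label{Lwave}
For $0\ne\xi\in Q$ the space $\Sigma_\xi$ is nonzero. Its elements satisfy $\sigma_0\in\g_\xi$ and $(\sigma_0)_g=-2\ip{\vp_0,\II}$, and are determined by $\vp_0$.
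\end{lem}

\begin{proof}
If $A\circ L=0$, then $A(\dot s)=A(\sigma)$. Hence $\cI\subset\cM$, and $Q\subset\op{Char}\cM$ by Lemma \ref{Lchar}. The two stated conditions are the symbols of the linearized equations and of \eqref{sig}. If $\vp_0=0$, then $(\sigma_0)_g=0$, and the symbol of $\nabla t=0$ reduces to $\xi\otimes(\sigma_0)_t=0$. Thus $\sigma_0=0$.
\end{proof}

We therefore regard $\Sigma_\xi$ as a subspace of $\nu\otimes\K$, the space of \emph{amplitudes}.

\subsection{The compatibility operator}

For large $k$ we have $s_n\dim D_k>N\dim D_{k+1}$. Hence there is a nonzero operator $C$ from symmetric 2-tensors to scalars, with coefficients in $\F$, such that
$$C\circ P=0.$$
Let $m$ be its order. Its principal symbol $c(\zeta)$ is a symmetric bilinear form on covectors, homogeneous of degree $m$ in $\zeta$ and not identically zero. Applying $C\circ P=0$ to $v^k\p_ku$ shows that $C$ annihilates Lie derivatives of $g$, whence $c(\zeta)(\zeta,\cdot)=0$.

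\begin{lem}\label{Lc}
The polynomial $c(\xi_1+\xi_2)(\xi_1,\xi_2)$ does not vanish identically on $Q\times Q$.
\end{lem}

\begin{proof}
Suppose it does. Let $\zeta$ be non-null, and let $\eta\perp\zeta$ satisfy $|\eta|^2=-|\zeta|^2$. The covectors $\xi_{1,2}=\frac12(\zeta\pm\eta)$ are null, so
$$0=c(\zeta)(\xi_1,\xi_2)=-\tfrac14c(\zeta)(\eta,\eta).$$
Every non-null element of $\zeta^\perp$ is a multiple of such an $\eta$. Thus $c(\zeta)$ vanishes on $\zeta^\perp$. It also has $\zeta$ in its kernel, so $c(\zeta)=0$. This holds for all non-null $\zeta$, a contradiction.
\end{proof}

\subsection{Interaction of two waves}

We pass to formal power series. The Taylor map $\tau(a)=\sum\p^\alpha a\,x^\alpha/\alpha!$ is a homomorphism of differential rings $\F\to\K[[x]]$, so $(\tau s,\tau u)$ is a formal solution with a formal isometric immersion. Operators from $D$ act on $\K[[x]]$ through $\tau$.

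An $\F$-linear map $\delta:\Omega\to\K$ is the same as an $\R$-derivation $\F\to\K$, and this extends uniquely to $\K$. For $\omega\in\Omega$ put
$$\omega[\delta]=\sum_\alpha\delta(\p^\alpha\omega)\,x^\alpha/\alpha!.$$
The map $\omega\mapsto\omega[\delta]$ is $D$-linear. The series $\dot a[\delta]$ is obtained by applying $\delta$ to the coefficients of $\tau(a)$. We write $O(k)$ for series without terms of degree less than $k$.

\begin{lem}\label{Lkey}
Let $\xi_1,\xi_2\in Q\setminus\{0\}$ and $\vp_i\in\Sigma_{\xi_i}$. Then
$$\ip{\vp_1,\vp_2}\;c(\xi_1+\xi_2)(\xi_1,\xi_2)=0.$$
\end{lem}

\begin{proof}
Fix $k_1,k_2\ge1$ with $k_1+k_2=m+2$. The element $\vp_i$ is a homomorphism $\op{gr}\cM\to\K$, where $\F[\xi]$ acts on $\K$ by evaluation at $\xi_i$. Restrict it to $\cM_{k_i}/\cM_{k_i-1}$, view it as a functional on $\cM_{k_i}$, and extend it to an $\F$-linear map $\delta_i:\Omega\to\K$. Then
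\begin{equation}\label{lead}
\Phi_i:=\vp[\delta_i]=\frac{(\xi_i\cdot x)^{k_i}}{k_i!}\,\vp_i+O(k_i+1),\qquad
\sigma_i:=\sigma[\delta_i]=O(k_i).
\end{equation}

Let $\e_1^2=\e_2^2=0$. The map $(1+\e_1\delta_1)(1+\e_2\delta_2)$ is an $\R$-algebra homomorphism $\K\to\K[\e_1,\e_2]$. Apply it to the coefficients of $(\tau s,\tau u)$. Since all our equations have real coefficients, the result is again a solution with an isometric immersion.

Next pull this pair back by the formal diffeomorphism that acts on tensors as $(1-\e_1L_{v_1})(1-\e_2L_{v_2})$, where $v_i=v[\delta_i]$. By naturality we obtain a solution $s^\e$ with an isometric immersion $u^\e$, of the form
\begin{align*}
s^\e&=\tau s+\e_1\sigma_1+\e_2\sigma_2+\e_1\e_2\,\rho,\\
u^\e&=\tau u+\e_1\Phi_1+\e_2\Phi_2+\e_1\e_2\,w.
\end{align*}

Take an equation of weight $\le m$ for $s^\e$, and consider its coefficient of $\e_1\e_2$. This is the linearized equation applied to $\rho$, plus terms containing products $\p^\alpha\sigma_1\,\p^\beta\sigma_2$. By \eqref{wt} we have $|\alpha|+|\beta|\le m<k_1+k_2$, so by \eqref{lead} these products vanish at $x=0$. Hence the $m$-jet of $\rho$ satisfies all linearized equations of weight $\le m$.

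On the other hand, $C(\dot g)=C(P(\dot u))=0$ is a relation of order $m$ in $\cS$. By \eqref{rel} it is a combination of those same equations. Therefore $C(\rho_g)$ vanishes at $x=0$.

The coefficient of $\e_1\e_2$ in the isometry condition reads
$$\rho_g=P(w)+\ip{d\Phi_1\odot d\Phi_2}.$$
As $C\circ P=0$, it follows that $C\ip{d\Phi_1\odot d\Phi_2}$ vanishes at $x=0$. By \eqref{lead} the tensor $\ip{d\Phi_1\odot d\Phi_2}$ is $O(m)$, so only its leading term and the principal part of $C$ contribute:
$$\ip{\vp_1,\vp_2}\;c(\p)\Big[\frac{(\xi_1\cdot x)^{k_1-1}}{(k_1-1)!}\,\frac{(\xi_2\cdot x)^{k_2-1}}{(k_2-1)!}\;\xi_1\odot\xi_2\Big]=0.$$
Sum this over all choices of $k_1,k_2$. The bracket becomes $\frac1{m!}((\xi_1+\xi_2)\cdot x)^m\,\xi_1\odot\xi_2$, and the claim follows.
\end{proof}

Let $Q^\circ\subset Q\setminus\{0\}$ be the dense open set where $\dim\Sigma_\xi$ is minimal. Over it the spaces $\Sigma_\xi$ form a vector bundle $\Sigma$ of positive rank. The variety $\Sigma\times\Sigma$ is irreducible. By Lemmas \ref{Lc} and \ref{Lkey} the function $\ip{\vp_1,\vp_2}$ vanishes on a dense open subset of it, hence everywhere. The span of all $\Sigma_\xi$, $\xi\in Q^\circ$, is invariant under the Galois group of $\K/\F$, so it is defined over $\F$. We have proved the following.

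\begin{theorem}\label{Tiso}
For a generic immersion with $N<s_n$, there is a nonzero totally isotropic subspace $\nu_0\subset\nu$ such that $\Sigma_\xi\subset\nu_0\otimes\K$ for all $\xi\in Q^\circ$.
\end{theorem}

\section{Immersions with definite normal bundle}\label{S4}

We can now return to real solutions.

\begin{theorem}\label{Tdef}
For every admissible system, in particular for each class in Lemma \ref{Lex}, there exist $k$ and a nowhere dense algebraic subset $Z\subset\cE^k$ with the following property. If a smooth solution has an isometric immersion with definite normal bundle into a flat space of dimension less than $s_n$, then all its $k$-jets lie in $Z$.

Moreover, there are analytic solutions none of whose open subsets has such an immersion.
\end{theorem}

\begin{proof}
Fix a flat space of dimension $N<s_n$, and apply Lemma \ref{Lalt} with the second choice of $X$. Alternative (ii) contradicts Theorem \ref{Tiso}, so (i) holds. There are finitely many dimensions and signatures to consider. The product $F$ of the resulting polynomials is not in $\mathfrak e$; let $k$ be its order.

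Let $Z$ be the Zariski closure in $\cE^k$ of the $k$-jets of solutions having an immersion as in the statement. It lies in $\{F=0\}$. As $\cE^k$ is a connected analytic manifold, $Z$ is nowhere dense.

Every point of $\cE^k\setminus Z$ is the jet of an analytic solution on a ball. If an open subset of the ball had an immersion as in the statement, then by analyticity all $k$-jets of this solution would lie in $Z$.
\end{proof}

Combined with the Janet--Cartan--Friedman theorem, this shows that $s_n$ is the exact Euclidean embedding dimension for generic analytic Riemannian metrics in each of these classes. It is also the exact Minkowski embedding dimension for generic analytic Lorentzian Einstein metrics.

\begin{rk}\rm
The set $Z$ is invariant under orientation-preserving changes of coordinates. On a compact K\"ahler manifold the jet of a potential at a point can be perturbed freely, so avoiding $Z$ at that point is an open and dense condition. Apply this at a countable dense set of points. In each K\"ahler class we obtain a residual set of metrics, no open piece of which immerses isometrically into Euclidean $\R^{s_n-1}$.
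\end{rk}

\begin{rk}\rm
Definiteness cannot be dropped from Theorem \ref{Tdef} in general. Every conformally flat metric $e^{2f}|dx|^2$ is induced from $\R^{n+1,1}$ by the classical map $u=e^f\big(x,\frac{1-|x|^2}2,\frac{1+|x|^2}2\big)$ into the light cone. Its variation $\dot fu$ is null, in agreement with Theorem \ref{Tiso}.
\end{rk}

\section{Embedding class in dimension four}\label{S5}

For Einstein 4-metrics the condition on the normal bundle can be removed. In this section $V=\K^4$ has a nondegenerate form $g$, by which we identify $V$ with its dual. The projectivized null cone $\mathbb PQ$ is a smooth quadric surface.

\subsection{Linear systems of quadrics}

For a subspace $Y\subset S^2V$ put $Y_\xi=\{h\in Y:h(\xi,\cdot)=0\}$.

\begin{lem}\label{Lker}
If $Y_\xi\neq0$ for general null $\xi$, then $\dim Y\ge3$. If $\dim Y_\xi\ge2$ for general null $\xi$, then $\dim Y\ge5$.
\end{lem}

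\begin{proof}
Let $e\ge1$ be the general value of $\dim Y_\xi$. Let $\Gamma\subset\mathbb PY\times\mathbb PQ$ be the closure of the set of pairs $(h,\xi)$ with $\dim Y_\xi=e$ and $h\in Y_\xi$. It is irreducible, of dimension $e+1$.

We claim that $\Gamma\to\mathbb PY$ is not dominant. Otherwise, for general $(h,\xi)\in\Gamma$ the form $h$ has maximal rank in $Y$. Then $h'(\xi,\xi)=0$ for every $h'\in Y$, since if not, a general $h+\lambda h'$ would have larger rank. So all forms in $Y$ vanish on $Q$ and are multiples of $g$. This contradicts $Y_\xi\neq0$.

The fibers of $\Gamma\to\mathbb PY$ lie in $\mathbb P(\ker h)\cap\mathbb PQ$ and have dimension at most 1. Hence $e+1\le(\dim Y-2)+1$, that is, $\dim Y\ge e+2$.

It remains to exclude the case $e=2$, $\dim Y=4$. Here all non-empty fibers are curves. No pencil consists of forms of rank one. So for general $\xi$ and general $h\in Y_\xi$, the space $\mathbb P(\ker h)$ is one of the two lines of $\mathbb PQ$ through $\xi$. Therefore all forms in $Y_\xi$ contain the same line in their kernels.

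As $\xi$ varies, we obtain three distinct such lines from one ruling. Write $V=\K^2\otimes\K^2$ accordingly. The forms with kernel containing $a\otimes\K^2$ make up the space $a^2\otimes S^2\K^2$. For three pairwise non-proportional $a$ these spaces are independent. Each meets $Y$ in dimension at least 2, so $\dim Y\ge6$, a contradiction.
\end{proof}

\begin{lem}\label{Lfac}
If $\dim Y\le4$ and $Y\cap(\xi\odot V)\neq0$ for all null $\xi\neq0$, then $Y\subset\eta\odot V$ for some $\eta\neq0$.
\end{lem}

\begin{proof}
View $V$ as linear forms on $\mathbb P^3$ and $Y$ as a linear system of quadrics. If $Y\supset\xi_0\odot V$ for some null $\xi_0\neq0$, then equality holds and we are done. Assume that this does not happen.

Fix a null $\xi_0\neq0$, and let $Y'$ be the restriction of $Y$ to the plane $\xi_0=0$. Some nonzero member of $Y$ is divisible by $\xi_0$, so $\dim Y'\le3$. For general null $\xi$ we have $\xi\odot\xi_0\notin Y$. Hence a nonzero member of $Y$ divisible by $\xi$ has nonzero restriction. The projection of $\mathbb PQ$ from $\xi_0$ is dominant, so a general line of the plane is a component of a conic from $Y'$.

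A conic has at most two components. Thus $Y'$ is a net, and all its members are reducible. It is not composed with a pencil of lines, since a general line occurs as a component. By Bertini's theorem it has a fixed line.

So the base locus of $Y$ contains a line in each plane $\xi_0=0$. These planes form a two-dimensional family, while the planes through a given line form a one-dimensional one. Hence the base locus contains infinitely many lines, and therefore a surface. As $\dim Y>1$, this surface is a plane $\eta=0$.
\end{proof}

\subsection{Einstein metrics in arbitrary signature}

We need one property of the curvature.

\begin{lem}\label{Lflat}
The curvature tensor of the generic Einstein 4-metric does not restrict to zero on any hyperplane $H\subset V$.
\end{lem}

\begin{proof}
Since hyperplanes form a projective variety, the curvature tensors that vanish on some hyperplane form a Zariski closed cone. All Einstein curvature tensors with the given $\Lambda$ and signature occur in $\cE^2$, and they are Zariski dense among the complex ones. So it suffices to find one complex Einstein curvature tensor outside this cone.

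Take a Weyl tensor $W$ with $W_-=0$ and $\det W_+\neq0$. All elements of $\Lambda^2H$ are decomposable, and the decomposable elements of $\Lambda^2_-$ form a nondegenerate quadratic cone. Hence $\dim(\Lambda^2H\cap\Lambda^2_-)\le1$, and the projection of $\Lambda^2H$ to $\Lambda^2_+$ has dimension at least 2. The nondegenerate ternary form $W_+$ cannot vanish on it. Thus $W$ is outside the cone. So is the sum of a large multiple of $W$ and the constant curvature tensor with Einstein constant $\Lambda$.
\end{proof}

\begin{theorem}\label{T4}
Fix $\Lambda$ and a signature in dimension 4. There exist $k$ and a nowhere dense algebraic subset $Z$ in the space $\cE^k$ of $k$-jets of solutions to $\op{Ric}=\Lambda g$ with the following property. If a smooth solution has an isometric immersion into a flat space of any signature and dimension at most 9, then all its $k$-jets lie in $Z$.

Consequently, generic analytic Einstein 4-metrics, in particular generic analytic vacuum space-times, have embedding class exactly 6 on every sufficiently small open set.
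\end{theorem}

\begin{proof}
We show that there is no generic immersion with $N\le9$. The theorem then follows from Lemma \ref{Lalt} with the first choice of $X$, as in the proof of Theorem \ref{Tdef}, and from Friedman's upper bound.

Suppose that such an immersion exists, so $\dim\nu\le5$. Put $\bar h=h-\frac12\op{tr}(h)g$; the map $h\mapsto\bar h$ is invertible. Up to a constant factor, the symbol of the linearized Einstein equation is $h\mapsto|\xi|^2h-\xi\odot\bar h(\xi,\cdot)$. For null $\xi\neq0$ this gives
$$\g_\xi=\{h:\bar h(\xi,\cdot)=0\},\qquad\dim\g_\xi=6.$$
Let $Y=\{\ip{\psi,\II}:\psi\in\nu\}$, and extend scalars to $\K$ when needed.

\emph{Step 1: $\dim Y\le4$.} The isotropic space $\nu_0$ of Theorem \ref{Tiso} has dimension at most 2, since $\nu$ is nondegenerate. Apply Lemma \ref{Lker} to the image of $\ip{\nu_0,\II}$ under $h\mapsto\bar h$. It shows that $\ip{\nu_0,\II}\cap\g_\xi=0$ for general null $\xi$. For $0\neq\vp_0\in\Sigma_\xi$ the form $\ip{\vp_0,\II}$ lies in this intersection by Lemma \ref{Lwave}, so it vanishes. Hence the map $\nu\to Y$ has a nonzero kernel.

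\emph{Step 2: $Y\cap(\xi\odot V)=0$ for general null $\xi$.} Otherwise the intersection is nonzero for all null $\xi\neq0$, and $Y\subset\eta\odot V$ by Lemma \ref{Lfac}. Then $\II$ vanishes on the hyperplane $\eta=0$. By the Gauss equation so does the curvature, contrary to Lemma \ref{Lflat}.

\emph{Step 3: $\g_\xi\subset Y+\xi\odot V$ for general null $\xi$.} Let $b_1,\dots,b_d$ be a basis of $Y$ over $\F$, and consider the operator
$$\Psi(y,v)=\textstyle\sum_a y^ab_a+L_vg.$$
The morphism $f:D^{10}\to D^d\oplus D^4$, $A\mapsto A\circ\Psi$, is filtered if we shift the filtration of $D^4$ by one. Its fiber map $f_\xi$ is the transpose of $(y,v)\mapsto\sum y^ab_a+\xi\odot v$, so it is onto by Step 2. By Lemma \ref{Lgr}, the annihilator of $Y+\xi\odot V$ is spanned by the symbols at $\xi$ of operators $A$ with $A\circ\Psi=0$.

By \eqref{sig}, $\dot g=L_vg-2\ip{\vp,\II}$ lies in the image of $\Psi$. Hence $A(\dot g)=0$ for every such $A$. This is a relation in $\cS$, so the symbol of $A$ annihilates $\g_\xi$, and the claim follows.

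Finally, the 6-dimensional space $\g_\xi$ contains the 4-dimensional space $\xi\odot V$. Step 3 therefore gives $\dim(Y\cap\g_\xi)\ge2$ for general null $\xi$. By Lemma \ref{Lker}, applied to $\bar Y$, we get $\dim Y\ge5$. This contradicts Step 1.
\end{proof}

\begin{rk}\rm
The proofs give no bound on the order $k$ and no formula for $Z$. In particular they do not determine the class of a given exact solution such as the Kerr metric.
\end{rk}

\end{document}
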